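\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\allowdisplaybreaks

\title{The Matching Function under Clustering:\\ The Critical Dimension Is Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Applicants who compete for one job tend to compete for other jobs too. We determine what this clustering does to the matching function when rankings are idiosyncratic and firms can go down their lists, so that the outcome is a stable matching. In every finite market with symmetric vacancies and Poisson arrivals, the job-finding probability is at most that of the large unclustered network with the same degrees. The size of the loss depends on the dimension $D$ of the space of jobs. In a balanced market with $d$ applications per person, the unclustered network leaves a share of order $e^{-\sqrt d}$ unemployed. When people apply to nearby locations with $n$ vacancies each, and $d\ge(\log n)^3$, the share is of exact order $n^{-2/(4-D)}(\log d)^{-D/(4-D)}$ for $D=1,2,3$. Exponential decay in $\sqrt d$ returns at $D=4$. Below four dimensions, a planner restricted to the same applications would eliminate almost all of this unemployment.
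\end{abstract}

\section{Introduction}

The matching function summarizes how many hires result from given stocks of applicants and vacancies (Petrongolo and Pissarides, 2001). Angelis and Bramoull\'e (2026) derive it from the network of applications, and show that unequal search intensities make it less effective. In their networks all links are independent. Actual search is local, and local markets overlap (Manning and Petrongolo, 2017; Marinescu and Rathelot, 2018). Two people who meet in one queue are therefore likely to meet in another. Angelis and Bramoull\'e expect such clustering to aggravate coordination failures, and leave the question open. They also leave aside repeated offers and the comparison with a planner.

This paper treats the three questions together. The primitive is an arbitrary distribution over the \emph{sets} of vacancies to which a person applies. Rankings are independent and uniformly random. A firm that is turned down recalls its other applicants, as in Kircher (2009), so the outcome is a stable matching of the network.

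Our first contribution is to sign the effect of clustering. In any finite market with symmetric vacancies, whatever the correlation among a person's applications, the job-finding probability is at most that of the large unclustered network with the same degree distributions. Fixed-point formulas of the kind developed for unclustered markets (Kircher, 2009; Arnosti, 2015, 2022) thus give an exact upper bound for clustered ones.

Our second and main contribution is to find the size of the effect. We place vacancies on a $D$-dimensional grid of locations, whose coordinates may stand for geography or skills. Each location has $n$ vacancies and on average $n$ applicants, who send on average $d$ applications each to nearby vacancies. Without clustering, the unemployed share is about $e^{-\sqrt d}$ (Kanoria, Min and Qian, 2020; Aguiar and Hong, 2026). On the grid, once $d\ge(\log n)^3$, it is within constant factors of
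\[
\frac{1}{n^{2/3}(\log d)^{1/3}}\quad(D=1),\qquad
\frac{1}{n\log d}\quad(D=2),\qquad
\frac{1}{n^{2}(\log d)^{3}}\quad(D=3).
\]
The return to applications is thus logarithmic instead of exponential. For $D\ge4$ the unemployed share again decays exponentially in $\sqrt d$. All locations are identical ex ante, so none of this comes from unequal search intensities.

We also show that this unemployment is a coordination failure. In Shimer (2007), locations are isolated, and no assignment can undo a local excess of applicants. Here a planner who uses only the existing applications leaves a negligible fraction of $u$, the decentralized unemployed share, whenever $D\le3$ and $d\ge(\log n)^3$. The planner's problem belongs to the theory of geometric matching, whose critical dimension is two (Ajtai, Koml\'os and Tusn\'ady, 1984; Leighton and Shor, 1989; for recent work, see Ameen, Sentenac and Yu, 2026). Holroyd et al.\ (2009) study stable matchings in space when partners are ranked by distance. We know of no earlier result on the unmatched share in space under idiosyncratic rankings.

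The proofs borrow from several literatures. We describe stable matchings by cutoffs, as in Azevedo and Leshno (2016). As a tool, we compute the law of the cutoffs by combining the integral formula of Knuth (1976) with rotations (Gusfield and Irving, 1989). Log cutoffs then behave like an elastic surface in a random field. The role of dimension four for such systems goes back to Imry and Ma (1975); see Aizenman and Wehr (1990), Dario, Harel and Peled (2023), and, for annihilating particles, Bramson and Lebowitz (1991). Our surface lies between two barriers and its energy is not uniformly convex. Unemployment corresponds to the force that the barriers exert.

Section~\ref{s:setup} describes the market. Section~\ref{s:sign} signs the effect of clustering and Section~\ref{s:size} measures it. Section~\ref{s:planner} introduces the planner and Section~\ref{s:end} concludes. Proofs are in the appendices.

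\section{The setup}\label{s:setup}

There is a finite set $\mathcal V$ of $V$ vacancies, each for one worker.

\begin{definition}[Market]
A market assigns a number $\nu(S)\ge0$ to each $S\subseteq\mathcal V$. The number of people who apply to exactly the set $S$ is Poisson with mean $\nu(S)$, independently across $S$. Every vacancy has a positive mean degree $d_j=\sum_{S\ni j}\nu(S)$.
\end{definition}

Equivalently, a Poisson number of applicants, with mean $U=\sum_S\nu(S)$, draw their sets independently. Market tightness is $\theta=V/U$. Applicant degrees have generating function $g(t)=\sum_S\nu(S)t^{|S|}/U$.

\begin{definition}[Symmetric and unclustered markets]
A market is symmetric if any vacancy can be mapped to any other by a permutation of $\mathcal V$ that preserves $\nu$. It is unclustered if $\nu(S)$ depends only on $|S|$.
\end{definition}

In a symmetric market, $g$ and $\theta$ fix the degree distributions on both sides. They leave free which vacancies share their applicants. Our benchmark is the unclustered market with the same $g$ and $\theta$, as $V\to\infty$.

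\textbf{Rankings, offers and recall}. Each application $ij$ has an independent score $t_{ij}$, uniform on $(0,1)$, and vacancies prefer lower scores. Each applicant independently ranks her set uniformly at random. Everyone prefers a linked partner to none. Vacancies make offers down their lists, and applicants hold the best offer received so far. The outcome is the vacancy-optimal stable matching. Every other stable matching has the same matched agents.

We write $M$ for the expected number of matches, $f=M/U$ for the job-finding probability, and $q_j$ for the probability that vacancy $j$ is filled.

\textbf{Example of a clustered network}. Let $\theta=1$ and let everyone send two applications. Suppose that vacancies come in pairs and that people apply to both members of a pair. Then $f=1-2e^{-2}\approx0.729$. If the two applications are instead sent at random in a large market, equation \eqref{e:f0} below gives $f\approx0.772$.

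\section{Matching with clustered applications}\label{s:sign}

Given cutoffs $y\in(0,1]^{\mathcal V}$, applicant $i$ \emph{clears} $j$ if she applied to it and $t_{ij}\le y_j$. She \emph{chooses} her favorite among the vacancies she clears. The expected number who choose $j$ is the demand
\begin{equation}\label{e:X}
X_j(y)=\sum_{S\ni j}\nu(S)\,y_j\int_0^1\prod_{k\in S\setminus\{j\}}(1-sy_k)\,ds .
\end{equation}
Two lemmas prepare the first theorem.

\begin{lemma}\label{l:clear}
For each $\eta\in(0,\infty)^{\mathcal V}$ there is a unique $y=y(\eta)$ such that $X_j(y)\le\eta_j$ for all $j$, with equality when $y_j<1$. It is continuous and nondecreasing in $\eta$, and
\begin{equation}\label{e:max}
\mathcal M(\eta)\equiv\sum_jX_j(y(\eta))=\max_{y\in(0,1]^{\mathcal V}}\sum_j\min\{\eta_j,X_j(y)\}.
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{a:sign}.\end{proof}

\begin{lemma}\label{l:law}
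Let the $\eta_j$ be independent exponentials with mean one. Then $q_j=\Prob(y_j(\eta)<1)$ and $M=\E\mathcal M(\eta)$.
\end{lemma}
\begin{proof}See Appendix~\ref{a:sign}.\end{proof}

Define
\[
\kappa(q)=\int_0^1(1-q)^r\,dr=\frac{q}{-\log(1-q)} .
\]
This function is concave, and decreases from $1$ to $0$ on $[0,1]$. Hence there is a unique $f_0=f_0(\theta;g)\in(0,\theta)$ with
\begin{equation}\label{e:f0}
f_0=1-g\big(1-\kappa(f_0/\theta)\big).
\end{equation}

\begin{theorem}\label{t:sign}
In every market,
\begin{equation}\label{e:general}
U-M\ \ge\ \sum_S\nu(S)\prod_{j\in S}\big(1-\kappa(q_j)\big).
\end{equation}
In every symmetric market $f\le f_0(\theta;g)$, strictly if $\nu(S)>0$ for some $|S|\ge2$. In the unclustered markets with the same $g$ and $\theta$, $f\to f_0(\theta;g)$ as $V\to\infty$.
\end{theorem}
\begin{proof}See Appendix~\ref{a:sign}.\end{proof}

The reason is that cutoffs move together. A crowded vacancy passes its rejected applicants to the vacancies that share them, and these become more selective too. An applicant's rejections are therefore positively correlated.

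\textbf{A single round of offers}. The sign is the same under the protocol of Angelis and Bramoull\'e. Let $N_j$ count an applicant's competitors at $j$. By Harris's inequality, she receives no offer with probability
\[
\E\prod_{j\in S}\Big(1-\frac1{1+N_j}\Big)\ \ge\ \prod_{j\in S}\Big(1-\frac{1-e^{-d_j}}{d_j}\Big),
\]
and the right side is the value under independent queues. With one round, however, a constant share of a balanced market stays unemployed even when applications are plentiful. With recall, clustering can change the order of magnitude of unemployment.

\section{Implications of closeness between vacancies}\label{s:size}

\subsection{The critical dimension}

\begin{definition}[Grid market]
The locations are the points of the torus $(\mathbb Z/R\mathbb Z)^D$, with $R\ge5$. Each has $n$ vacancies and an independent Poisson number of applicants with mean $n/\theta$. Vacancy $j$ is near $x$, written $j\sim x$, if its location $z(j)$ is $x$ or one of the $2D$ neighbors of $x$. An applicant at $x$ applies to each $j\sim x$ independently with probability $p\in(0,1]$.
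\end{definition}

With $K=2D+1$, mean search intensity is $d=Knp$. Let $u_R=1-f$ be the unemployed share at $\theta=1$.

\begin{lemma}\label{l:limit}
The limit $u=\lim_{R\to\infty}u_R$ exists, and $|u_R-u|\le C/R$ with $C$ depending only on $D$. At every tightness,
$(1-u_R)\min\{U,V\}\le M\le\min\{U,V\}$.
\end{lemma}
\begin{proof}See Appendix~\ref{a:size}.\end{proof}

Thus $u$ is the largest proportional gap between the matching function and its frictionless counterpart. Let $u_0=1-f_0(1;g)$ be the unclustered benchmark with the same degrees.

\begin{corollary}\label{c:bench}
$u\ge u_0$, and $|\log(1/u_0)-\sqrt d|\le1$.
\end{corollary}
\begin{proof}See Appendix~\ref{a:size}.\end{proof}

We can now state the main result. The symbol $\asymp$ means equality up to positive factors that depend only on $D$. Limits as $d\to\infty$ are uniform over $n\ge d/K$.

\begin{theorem}\label{t:main}
In the grid market the following hold.
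\begin{enumerate}
\item[(i)] If $D\le3$, $n$ is sufficiently large and $d\ge(\log n)^3$, then
\[
u\ \asymp\ n^{-\frac{2}{4-D}}\,(\log d)^{-\frac{D}{4-D}} .
\]
The lower bound holds for all $n$ and all $d\ge2$.
\item[(ii)] If $D\le3$ and $d\to\infty$, then
$\log(1/u)=(1+o(1))\min\big\{\sqrt d,\ \frac{2}{4-D}\log n\big\}$.
\item[(iii)] If $D\ge4$ and $d\to\infty$, then $\log(1/u)\asymp\sqrt d$. Moreover, $\log(1/u)=(1+o(1))\sqrt d$ if $D\ge5$, or if $D=4$ and $p\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{a:size}.\end{proof}

A heuristic explains the exponents. By chance, a region of side $L$ has a relative excess of applicants of order $(nL^D)^{-1/2}$. The excess can leave only through chains of displacement. These chains wander at random, and drift outward only if cutoffs are looser outside. As in any diffusion, removing the excess requires log cutoffs to vary by about $L^2(nL^D)^{-1/2}$ across the region. But typical cutoffs lie between $1/d$ and $1$, so the available range is $\log d$. For $D<4$ the range is exhausted when $L^{4-D}\approx n(\log d)^2$, and the excess at that scale stays unemployed. For $D\ge4$ the required variation does not grow with $L$.

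\subsection{Comparative statics}

\textbf{The effects of search intensity}. Raising $p$ amounts to enlarging the feasible set in \eqref{e:max}, so it never raises $u$. For $D\le3$, part (ii) identifies a threshold at $d\approx(\frac{2}{4-D}\log n)^2$. Below it, unemployment falls at the unclustered exponential rate. Above it, the gains all but stop. In the plane, going from $(\log n)^3$ applications to applying to every nearby job divides unemployment by a factor of order only $\log n/\log\log n$.

\textbf{The effects of breadth}. Raising $n$ at fixed $d$ spreads the same number of applications over more vacancies. In the range of part (i), this lowers unemployment by a power of $n$. Searching more widely is then far more effective than searching more intensely.

\section{Matching with a planner}\label{s:planner}

Suppose that a planner picks a maximum matching of the realized applications. Let $u^*$ be the resulting unemployed share in the grid market, at $\theta=1$ and as $R\to\infty$.

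\begin{proposition}\label{p:planner}
Let $n\to\infty$ with $d\ge(\log n)^3$. Then $u^*=O((\log n)/n)$ if $D=1$, and $u^*=O(n^{-b})$ for every $b>0$ if $D\ge2$. In particular, $u^*/u\to0$ for $D\le3$.
\end{proposition}
\begin{proof}See Appendix~\ref{a:planner}.\end{proof}

Table~\ref{tab} collects the results. In two and three dimensions, the applications needed to remove local imbalances have almost all been sent, and the market fails to use them.

\begin{table}[ht]
\centering
\caption{Unemployed share when people apply to every nearby job}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Dimension}&\textbf{Stable matching}&\textbf{Planner (upper bound)}\\\hline\hline
$D=1$&$\asymp d^{-2/3}(\log d)^{-1/3}$&$O(d^{-1}\log d)$\\\hline
$D=2$&$\asymp d^{-1}(\log d)^{-1}$&below every power of $1/d$\\\hline
$D=3$&$\asymp d^{-2}(\log d)^{-3}$&below every power of $1/d$\\\hline
$D=4$&$e^{-\Theta(\sqrt d)}$&below every power of $1/d$\\\hline
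$D\ge5$&$e^{-(1+o(1))\sqrt d}$&below every power of $1/d$\\\hline
\end{tabular}
\end{table}

\section{Concluding remarks}\label{s:end}

Degree distributions do not determine match efficacy once firms can recall applicants. Among symmetric markets they determine its best possible value. How far a market falls below that value depends on the geometry of search.

Several questions remain. We have not found the constant in the exponent when $D=4$ and $p$ is fixed. Inequality \eqref{e:general} holds in all markets, but its translation into a comparison with an unclustered network uses symmetry. We rely on applicants arriving independently, which is the source of local imbalances. We also rely on independent rankings, and a common component in the two sides' evaluations could change the exponents.

\appendix

\section{The setup}\label{a:setup}

We use four standard results.

\textbf{Stable matchings} (Roth and Sotomayor, 1990, ch.~2). With strict preferences, a vacancy-optimal stable matching exists, and all stable matchings match the same agents. In the vacancy-optimal matching, adding an agent weakly helps everyone on the other side and weakly hurts everyone on the same side. So adding an agent raises the number of matches by $0$ or $1$.

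\textbf{Mecke's formula} (Last and Penrose, 2017, ch.~4). Let $\Xi$ be a Poisson process with finite intensity $\pi$, and let $F\ge0$. The expected sum of $F(i_1,\dots,i_r;\Xi\setminus\{i_1,\dots,i_r\})$ over ordered tuples of distinct points is $\int\E F(i_1,\dots,i_r;\Xi)\,d\pi^r$.

\textbf{Harris's inequality} (Harris, 1960). Two bounded functions of independent real variables that are both nondecreasing, or both nonincreasing, have nonnegative covariance.

\textbf{Gaussian inequalities} (Ledoux, 2001; Pisier, 1986). Let $\Psi$ be a function of a standard Gaussian vector. If $\Psi$ is $\lambda$-Lipschitz, then $\Prob(\Psi>\E\Psi+t)\le e^{-t^2/(2\lambda^2)}$. If $\Psi$ is locally Lipschitz, then $\|\Psi-\E\Psi\|_r\le C_r\|\nabla\Psi\|_r$ for $r\ge2$ (Poincar\'e's inequality). We apply these by writing $\eta_j=|\gamma_j|^2/2$, with $\gamma_j$ standard Gaussian in $\mathbb R^2$.

\section{Matching with clustered applications}\label{a:sign}

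\textbf{Properties of demand}. Write $X_j=y_j\alpha_j(y)$. The factor $\alpha_j\in(0,d_j]$ is nonincreasing and does not depend on $y_j$.

Formula \eqref{e:X} also arises if an applicant draws independent uniforms $\xi_k$ and picks the $j\in S$ with the smallest $\xi_j/y_j$, provided that this ratio is below $1$. Hence, for any set $A$ of vacancies,
\begin{equation}\label{e:subst}
y\ge y'\text{ on }A\ \text{ and }\ y\le y'\text{ off }A\quad\Longrightarrow\quad\sum_{j\in A}X_j(y)\ge\sum_{j\in A}X_j(y').
\end{equation}

Let $\psi=\log y$ and $J=\partial X/\partial\psi$. Then $J_{jj}=X_j$, and for $k\ne j$,
\[
-J_{jk}=\sum_{S\ni j,k}\nu(S)\,y_jy_k\int_0^1s\prod_{l\in S\setminus\{j,k\}}(1-sy_l)\,ds .
\]
This is the expected number of applicants whose first and second choices, among the vacancies they clear, are $j$ and $k$. So $J$ is symmetric, with nonpositive off-diagonal entries and nonnegative row sums.

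Suppose that $y<1$ on $A$. An applicant to $j\in A$ then has a positive chance of choosing $j$ and clearing no other member of $A$. So $J_{AA}$ has positive row sums. It is therefore positive definite, and $J_{AA}^{-1}$ has nonnegative entries by the Neumann series.

\begin{proof}[\textbf{Proof of Lemma~\ref{l:clear}}]
The conditions say that $y_j=\min\{1,\eta_j/\alpha_j(y)\}$ for all $j$. The right side is a nondecreasing self-map of $\prod_j[\min\{1,\eta_j/d_j\},1]$. By Tarski's theorem it has a least fixed point $y$ and a greatest fixed point $y'$, and $y'$ is nondecreasing in $\eta$.

Suppose that $A=\{j:y_j<y_j'\}$ is nonempty. The matrix $J_{AA}$ has positive column sums along the open segment from $\psi$ to $\psi'$. Hence $\sum_AX_j(y')>\sum_AX_j(y)=\sum_A\eta_j$, a contradiction. The fixed point is thus unique, and continuity follows by compactness.

For \eqref{e:max}, take any $y'$ and let $A=\{j:y_j(\eta)\ge y'_j\}$. Off $A$ we have $y_j(\eta)<1$, so $X_j(y(\eta))=\eta_j$. On $A$ we apply \eqref{e:subst}. This gives $\mathcal M(\eta)\ge\sum_j\min\{\eta_j,X_j(y')\}$, with equality at $y'=y(\eta)$.
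\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{l:law}}]
Consider a matching that fills the set $A$ with applicants $(i_j)_{j\in A}$. Its cutoffs are $y_j=t_{i_jj}$ on $A$ and $y_j=1$ off $A$. It is stable exactly when each $i_j$ chooses $j$ and no other applicant clears any vacancy.

Let each $j\in A$ point to the second choice of $i_j$, if she has one. Call a stable matching \emph{acyclic} if these pointers form no cycle. If there is a cycle, moving its applicants to their second choices gives a stable matching that the vacancies on the cycle prefer. So the vacancy-optimal stable matching is acyclic.

We count acyclic stable matchings by Mecke's formula. Fix $A$ and $y$.
\begin{itemize}
\item Applicants with score in $dy_j$ at $j$, who prefer $j$ to every other vacancy they clear, have intensity $(X_j/y_j)\,dy_j$.
\item Such an applicant has second choice $k\neq j$ with probability $\Pi_{jk}=-J_{jk}/X_j$, since her ranking and other scores are independent of her score at $j$. Set $\Pi_{jj}=0$.
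\item The pointers are independent and distinct cycles are disjoint. By inclusion--exclusion over cycles, there is no cycle with probability $\det(I-\Pi_{AA})$.
\item No other applicant clears a vacancy with probability $\exp(-\sum_{j\in\mathcal V}X_j)$.
\end{itemize}
The expected number of acyclic stable matchings with filled set $A$ and cutoffs in $dy_A$ is therefore
\begin{equation}\label{e:density}
\exp\Big(-\sum_{j\in\mathcal V}X_j(y)\Big)\,\det(J_{AA})\prod_{j\in A}\frac{dy_j}{y_j}.
\end{equation}

Now $y(\eta)=y$ exactly when $\eta_j=X_j(y)$ on $A$ and $\eta_j\ge X_j(y)$ off $A$. The map $y_A\mapsto X_A(y)$ is nonsingular on $(0,1)^A$. It is injective by Lemma~\ref{l:clear}, applied with $\eta$ large off $A$. By a change of variables, \eqref{e:density} is the law of $y(\eta)$.

The expected number of acyclic stable matchings is thus one. Since there is always at least one, there is almost surely exactly one. So the vacancy-optimal cutoffs have the law of $y(\eta)$, and $q_j=\Prob(y_j(\eta)<1)$.

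Finally, given $y(\eta)$, the slack $\eta_j-X_j$ is zero if $y_j<1$, and exponential with mean one if $y_j=1$. Hence $1-\E X_j=1-q_j$. Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:sign}}]
Fix $j$. Let $y^j$ be the solution in Lemma~\ref{l:clear} when $\eta_j$ is replaced by $d_j+1$. Then $y^j_j=1$, and $c_j=\alpha_j(y^j)$ is independent of $\eta_j$. If $\eta_j\ge c_j$, then $y(\eta)=y^j$. If $\eta_j<c_j$, then $y(\eta)\le y^j$, so $\alpha_j(y(\eta))\ge c_j$ and $y_j(\eta)\le\eta_j/c_j<1$. Therefore $q_j=\E[1-e^{-c_j}]$, and by concavity
\[
\E y_j\le\E\min\Big\{1,\frac{\eta_j}{c_j}\Big\}=\E\,\frac{1-e^{-c_j}}{c_j}=\E\,\kappa(1-e^{-c_j})\le\kappa(q_j).
\]
By Lemma~\ref{l:law}, $U-M=\sum_S\nu(S)\,\E\prod_{j\in S}(1-y_j)$. All the $y_j$ are nondecreasing in $\eta$, so Harris's inequality gives \eqref{e:general}. In a symmetric market $q_j=f/\theta$. Thus $f\le1-g(1-\kappa(f/\theta))$, which means $f\le f_0$.

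For strictness, take $S$ with $\nu(S)>0$ and $|S|\ge2$, and take $j\in S$. On the nonempty open set of $\eta$ where all cutoffs are below one, $\partial\psi/\partial\eta=J^{-1}$. The $(k,j)$ entry of this matrix is positive for every $k\in S$. So the conditional means of $1-y_j$ and of $\prod_{k\in S\setminus\{j\}}(1-y_k)$ given $\eta_j$ are nonincreasing and nonconstant, and have positive covariance. Harris's inequality conditional on $\eta_j$ then makes \eqref{e:general} strict.

For unclustered markets it remains to bound $f$ from below. Let $q_0=f_0/\theta$ and $c_0=-\log(1-q_0)$, and put $y_j=\min\{1,\eta_j/c_0\}$ in \eqref{e:max}. These cutoffs are independent, with mean $\kappa_0=\kappa(q_0)$. As $V\to\infty$, the law of large numbers gives
\[
\alpha_j(y)\to\frac1\theta\int_0^1g'(1-s\kappa_0)\,ds=\frac{f_0}{\theta\kappa_0}=c_0 .
\]
Hence $\liminf M/V\ge\E\min\{\eta_j,c_0\}=q_0$.
\end{proof}

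\section{Implications of closeness between vacancies}\label{a:size}

Below, $c$ and $C$ are positive constants that depend only on $D$ and may change from line to line.

\begin{proof}[\textbf{Proof of Lemma~\ref{l:limit}}]
Delete all agents at locations with a zero coordinate. This leaves a cube, and changes $M/V$ by at most $2D/R$. A torus of side $R'>R$ can be cut into $\lfloor R'/R\rfloor^D$ disconnected copies of that cube, by deleting a share of at most $D/R+DR/R'$ of its locations. So $|u_{R'}-u_R|\le C(1/R+R/R')$, which proves the first claim.

Adding applicants weakly raises $M$. It weakly lowers $f$, which by Mecke's formula is the probability that one extra applicant is matched. Comparing with $\theta=1$ gives the second claim.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{c:bench}}]
The grid market is symmetric, so $u\ge u_0$. Put $t=\log(1/u_0)$ and $\kappa_0=(1-e^{-t})/t$, which lies between $1/(1+t)$ and $1/t$. Equation \eqref{e:f0} reads $t=-Kn\log(1-p\kappa_0)$. So $d\kappa_0\le t\le d\kappa_0/(1-\kappa_0)$, and hence $t(t-1)\le d\le t(t+1)$.
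\end{proof}

From now on $\theta=1$. An applicant clears a nearby $j$ with probability $py_j$, and we rename this product $y_j$. Cutoffs then range over $(0,p]^{\mathcal V}$, and demand is $X=\sum_xX^x$, where
\[
X_j^x(y)=n\,y_j\int_0^1\prod_{k\sim x,\,k\ne j}(1-sy_k)\,ds\quad\text{for }j\sim x,
\]
and $X^x_j=0$ otherwise. Correspondingly, $J=\sum_xJ^x$.

\subsection{The lower bound in Theorem~\ref{t:main}(i)}

Let $D\le3$ and $d\ge2$. By Lemma~\ref{l:limit}, $u$ is continuous in $p$, so we may assume $p<1$. Then $J$ is positive definite on $(0,p]^{\mathcal V}$. For $\psi=\psi(\eta)$ and $\psi'=\psi(\eta')$, the conditions of Lemma~\ref{l:clear} imply
\[
\langle X(e^{\psi})-X(e^{\psi'}),\psi-\psi'\rangle\le\langle\eta-\eta',\psi-\psi'\rangle .
\]
So $\psi(\eta)$ is locally Lipschitz. By the proof of Lemma~\ref{l:law}, for almost every $\eta$ the slack is positive off $A=\{j:y_j<p\}$. At such points $A$ is locally constant and $\partial\psi/\partial\eta=W$, where $W$ is $J_{AA}^{-1}$ extended by zeros. Note that $W$ has nonnegative entries and $WJW=W$.

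Take $L\ge2$ and $R>10L$. Let $\varphi_x=(1-|x|_\infty/L)^+$ and $\varphi_j=\varphi_{z(j)}$. Then $\sigma^2\equiv\sum_j\varphi_j^2\asymp\sum_j\varphi_j\asymp nL^D$. Define the local excess of slack over unemployment,
\begin{align}
Z(\eta)&=\sum_j\varphi_j(\eta_j-X_j)-\sum_x\varphi_x\Big(n-\sum_jX_j^x\Big)\label{e:Z1}\\
&=\sum_j\varphi_j(\eta_j-1)-\sum_x\sum_j(\varphi_j-\varphi_x)X^x_j .\label{e:Z2}
\end{align}
Raising $\eta_j$ weakly raises each slack $\eta_k-X_k$ and each $\sum_kX_k^x$, at rates that sum to one. So $0\le\partial_jZ\le1$.

Let $\eta$ be as in Lemma~\ref{l:law}. Put $Z_t=Z(e^t\eta)$ for $0\le t\le\epsilon\le1$, and $Y=\sum_j\varphi_j(\eta_j-1)$.

\underline{Step 1}: \emph{$Z_t$ is correlated with $Y$.} Integration by parts gives $\E[Z_tY]=\E\langle v,\nabla Z(e^t\eta)\rangle$, where $v_j=\varphi_je^t\eta_j$. By \eqref{e:Z2} and Cauchy--Schwarz,
\[
\langle v,\nabla Z\rangle=\langle\varphi,v\rangle-\sum_x\langle\varphi-\varphi_x,J^xWv\rangle
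\ge\langle\varphi,v\rangle-\Big(\sum_x\langle\varphi-\varphi_x,J^x(\varphi-\varphi_x)\rangle\Big)^{1/2}\langle v,Wv\rangle^{1/2}.
\]
By diagonal dominance $0\preceq J^x\preceq2\operatorname{diag}(X^x)$, and $\sum_jX^x_j\le n$. The sum in parentheses is thus at most $CnL^{D-2}\le C\sigma^2/L^2$.

Since $W\ge0$ and $\varphi\le1$, we have $\langle v,Wv\rangle\le e\sum_j\varphi_j\eta_j\frac{d}{dt}\psi_j(e^t\eta)$. Also $X_j\le Kny_j$, so $\log p-\psi_j(\eta)\le\log^+(d/\eta_j)$. Hence $\int_0^\epsilon\E\langle v,Wv\rangle\,dt\le C\sigma^2\log d$, and
\[
\frac1\epsilon\int_0^\epsilon\E[Z_tY]\,dt\ \ge\ \sigma^2\Big(1-C_1\sqrt{\frac{\log d}{\epsilon L^2}}\Big).
\]
Set $\epsilon=4C_1^2(\log d)/L^2$; the choice of $L$ below makes this at most one. Fix $t\le\epsilon$ with $\E[Z_tY]\ge\sigma^2/2$.

\underline{Step 2}: \emph{$|Z_t|$ is large on average.} By translation invariance, $\E Z_t=(e^t-1)\sum_j\varphi_j$. Poincar\'e's inequality and $0\le\partial_jZ_t\le e$ give
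\[
\operatorname{Var}Z_t\le C\,\E\sum_j\eta_j(\partial_jZ_t)^2\le C\,\E\sum_j\eta_j\partial_jZ_t=C\frac{d}{dt}\E Z_t\le C\sigma^2 .
\]
Also $\E Y^4\le C\sigma^4$. By H\"older's inequality,
\[
\sigma^2/2\le\big(\E|Z_t-\E Z_t|\big)^{1/2}(\operatorname{Var}Z_t)^{1/4}(\E Y^4)^{1/4}.
\]
It follows that $\E|Z_t|\ge c\sigma$.

\underline{Step 3}: \emph{Conclusion.} At $e^t\eta$, mean unemployment per location is at most $nu_R$, and mean slack per vacancy is at most $e^t-1+u_R$. By \eqref{e:Z1}, $\E|Z_t|\le C\sigma^2(u_R+\epsilon)$. Therefore
\[
u_R+\epsilon\ge c\,(nL^D)^{-1/2}.
\]
Choose $L$ by $L^{(4-D)/2}=C_2\sqrt n\log d$. Then $\epsilon=(4C_1^2/C_2)(nL^D)^{-1/2}$. For $C_2$ large, this is at most one and at most half of the right side. Letting $R\to\infty$ gives $u\ge c\,n^{-2/(4-D)}(\log d)^{-D/(4-D)}$. \qed

\subsection{An auxiliary market}

For the upper bounds we construct cutoffs to insert in \eqref{e:max}. For any $y\in(0,\infty)^{\mathcal V}$, let an applicant at $x$ pick the $j\sim x$ with the smallest $\xi_j/y_j$, whether or not this ratio is below one. Call the resulting demand $\tilde X(y)$. It is homogeneous of degree zero, sums to $V$, and satisfies \eqref{e:subst}. It is the gradient in $\psi$ of the convex function
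\[
\Phi(\psi)=n\sum_x\E\max_{j\sim x}(\psi_j-\log\xi_j)\ \ge\ \sum_j\psi_j .
\]
For an increasing bijection $\beta$ of $\mathbb R$, let $h^\beta$ solve
\begin{equation}\label{e:aux}
\tilde X_j(\eta e^h)=\eta_je^{-\beta(h_j)}\quad\text{for all }j,
\end{equation}
where $\eta e^h=(\eta_ke^{h_k})_k$. Write $\tilde X^\beta$ for the demand at this solution. The solution exists and is unique, because \eqref{e:aux} is the first-order condition of the strictly convex, coercive function $\Phi(\log\eta+h)-\sum_j\eta_j\int_0^{h_j}e^{-\beta}$.

\begin{lemma}\label{l:compare}
If $\beta\ge\beta'$, then $h^\beta\le h^{\beta'}$. For any $\beta$ and $\beta'$,
\[
\sum_j|\tilde X_j^\beta-\tilde X_j^{\beta'}|\le2\sum_j\eta_j\Big|e^{-\beta(h_j^{\beta'})}-e^{-\beta'(h_j^{\beta'})}\Big| .
\]
\end{lemma}
\begin{proof}
Suppose that $h^\beta-h^{\beta'}$ has a positive maximum at $j$. Homogeneity and \eqref{e:subst} give $\tilde X^\beta_j\ge\tilde X_j^{\beta'}$. This contradicts \eqref{e:aux} if $\beta\ge\beta'$.

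For the second claim, let $e_j$ be the $j$th summand on the right, and let $A=\{j:h_j^\beta>h_j^{\beta'}\}$. On $A$, the differences $\tilde X^\beta_j-\tilde X_j^{\beta'}$ are at most $e_j$ by \eqref{e:aux}, and their sum is nonnegative by \eqref{e:subst}. So their absolute values sum to at most $2\sum_Ae_j$. The same argument applies off $A$ with signs reversed.
\end{proof}

Let $\bar\eta_z$ be the average of $\eta_j$ at location $z$, and let $\bar\eta$ be the overall average.

\begin{lemma}\label{l:back}
Let $\eta$ be as in Lemma~\ref{l:law}, and let $H>0$. Suppose that on an event $\mathcal G$ we have $|h_j^\beta|\le H$ and $\bar\eta_z\ge e^{-H}$ for all $j$ and $z$. With $T=e^{-2H}\sqrt d$,
\[
u\le\frac1V\,\E\Big[\mathbf 1_{\mathcal G}\sum_j|\eta_j-\tilde X^\beta_j|\Big]+(2+T)e^{-T}+2\,\Prob(\mathcal G^c)^{1/2}+\frac CR .
\]
\end{lemma}
\begin{proof}
On $\mathcal G$, put $y=p\,\eta e^{h^\beta}/\sqrt d$ and $y'_j=\min\{y_j,p\}$. If $\eta_j\le T$, then $y_j'=y_j$. An applicant who picks such a $j$ in the auxiliary market at $y$ also picks it in the true market at $y'$, unless all her ratios $\xi_k/y_k$ are at least one. That exception has probability at most $\exp(-\sum_{k\sim x}y_k)\le e^{-T}$. By \eqref{e:max},
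\[
\sum_j\eta_j-\mathcal M(\eta)\le\sum_j|\eta_j-\tilde X_j^\beta|+\sum_j\eta_j\mathbf 1\{\eta_j>T\}+Ve^{-T}.
\]
Off $\mathcal G$, the left side is at most $V\bar\eta$. Its overall mean is $Vu_R$. Take expectations and use Lemma~\ref{l:limit}.
\end{proof}

\subsection{Sensitivity and concentration}

For $m\in(0,1]$, write $h^m$ for the solution of \eqref{e:aux} with $\beta(t)=mt$. Assume $R\ge m^{-2}$. We bound the fluctuations of $h^m$ through its derivatives, as is common in stochastic homogenization (Gloria and Otto, 2011).

Put $w_{xj}=y_j/\sum_{k\sim x}y_k$ and $\bar w_x=\max_{j\sim x}w_{xj}$, and let $\tilde J=\partial\tilde X/\partial\psi$. An applicant at $x$ picks $j$ with probability $y_j\int_0^{1/y_j}\prod_{l\ne j}(1-sy_l)^+ds$, where products run over $l\sim x$. Hence
\begin{align*}
\tilde X_j&=n\sum_{x:\,j\sim x}w_{xj}\int_0^{1/\bar w_x}\prod_{l\ne j}(1-sw_{xl})\,ds,\\
-\tilde J_{jk}&=n\sum_{x:\,j,k\sim x}w_{xj}w_{xk}\int_0^{1/\bar w_x}s\prod_{l\ne j,k}(1-sw_{xl})\,ds\qquad(k\ne j),\\
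\tilde X_j-\tilde J_{jj}&=n\sum_{x:\,j\sim x}\prod_{l\ne j}(1-w_{xl}/w_{xj})^+ .
\end{align*}
These expressions are continuous, so $\tilde X$ is $C^1$. The products in the integrals lie between $e^{-s}(1-s^2\bar w_x)$ and $e^{-s(1-2\bar w_x)}$. So both integrals equal $1+O(\bar w_x)$ when $\bar w_x$ is small. The last product is at most $e^{1-1/w_{xj}}\le2w_{xj}^2$.

At $y=\eta e^{h^m}$, let $\mu_j=\tilde X_j/n$ and $Q=I-\operatorname{diag}(\tilde X)^{-1}\tilde J$. The matrix $Q$ is stochastic, and $a_{jk}=\mu_jQ_{jk}$ is symmetric. Let $G=((1+m)I-Q)^{-1}$ and $\rho_j(k)=Q_{jk}/\mu_k$. The implicit function theorem applied to \eqref{e:aux} gives
\begin{equation}\label{e:deriv}
\frac{\partial h^m_j}{\partial\log\eta_k}=(GQ)_{jk}=\mu_k\,(G\rho_j)(k).
\end{equation}

Call two vacancies \emph{close} if they are near a common location. Let $\mathcal P$ be either the set of close pairs or the set of all pairs, and define
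\[
B=\max\Big\{\max_{(j,k)\in\mathcal P}|h^m_j-h^m_k|,\ \max_z|\sqrt{\bar\eta_z}-1|,\ \max_j\sqrt{\eta_j/n}\Big\}.
\]
Let $\omega_j=\eta_j/(n\bar\eta_{z(j)})$; these weights sum to one at each location. Let $P$ be the transition matrix of two steps of the walk that moves uniformly to one of the $K$ locations within distance one. Put $a^0_{jk}=\omega_j\omega_kP(z(j),z(k))$.

If $B\le\delta$ with $\delta$ small, then $w_{xj}=(1+O(\delta))\omega_j/K=O(\delta^2)$. The formulas above and \eqref{e:aux} then give
\begin{equation}\label{e:reg}
\mu_j=(1+O(\delta))\omega_j,\quad a_{jk}=(1+O(\delta))a^0_{jk}\ \ (j\ne k),\quad0\le\rho_j\le C,\quad|mh^m_j|\le C\delta .
\end{equation}

Define $\Lambda(m)=m^{-1/2}\log(e/m)$, and
\[
\Gamma(m)=m^{-(4-D)/2}\ \ (D\le3),\qquad\Gamma(m)=\log(e/m)\ \ (D=4),\qquad\Gamma(m)=1\ \ (D\ge5).
\]
In the next lemma, norms of functions on $\mathcal V$ are taken with respect to $\mu$.

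\begin{lemma}\label{l:green}
There is $\delta_0>0$, depending only on $D$, such that the following hold for every positive vector $\eta$ with $B\le\delta\le\delta_0$.
\begin{enumerate}
\item[(a)] $\|G\rho_j\|_2^2\le C\,\Gamma(m)$.
\item[(b)] If $\delta\log(e/m)\le\delta_0$ and $j,k$ are close, then $\|G(\rho_j-\rho_k)\|_2^2\le C\Lambda(m)^{4/(D+2)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $F:\mathcal V\to\mathbb R$, let $\mathcal E(F)=\frac12\sum_{i,l}a_{il}(F_i-F_l)^2$, and let $\bar F(z)$ be the $\omega$-average of $F$ at $z$. By \eqref{e:reg},
\begin{equation}\label{e:energy}
\mathcal E(F)\asymp\frac12\sum_{i,l}a^0_{il}(F_i-F_l)^2=\sum_i\omega_i\big(F_i-\bar F(z(i))\big)^2+\frac12\sum_{z,z'}P(z,z')\big(\bar F(z)-\bar F(z')\big)^2 .
\end{equation}
We have $P\ge K^{-2}$ between neighbors. So $\bar F$ differs from its moving average over cubes of side $\lfloor\ell\rfloor$ by at most $C\ell^2\mathcal E(F)$ in squared norm. That average has squared norm at most $C\ell^{-D}\|F\|_1^2$. Hence
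\begin{equation}\label{e:nash}
\|F\|_2^2\le C\big(\ell^2\mathcal E(F)+\ell^{-D}\|F\|_1^2\big)\qquad\text{for }1\le\ell\le R .
\end{equation}

(a) We follow Nash (1958). Let $F^t=e^{-t(I-Q)}\rho_j$ and $E(t)=\|F^t\|_2^2$. Then $\|F^t\|_1=1$, $E(0)\le C$ and $E'=-2\mathcal E(F^t)$. As long as $E\ge CR^{-D}$, taking $\ell^D=C/E$ in \eqref{e:nash} gives $E'\le-cE^{1+2/D}$. So $E(t)\le C(1+t)^{-D/2}+CR^{-D}$, and
\[
\|G\rho_j\|_2^2=\int_0^\infty te^{-mt}E(t/2)\,dt\le C\,\Gamma(m)+CR^{-D}m^{-2}\le C\,\Gamma(m).
\]

(b) Let $F=G(\rho_j-\rho_k)$. The probability measures $\mu\rho_j$ and $\mu\rho_k$ have bounded densities with respect to $\omega$, and are supported within distance four of $z(j)$. So \eqref{e:energy} gives $\mathcal E(F)\le\langle\rho_j-\rho_k,F\rangle_\mu\le C\mathcal E(F)^{1/2}$, and thus $\mathcal E(F)\le C$.

We bound $\|F\|_1$ by perturbing from constant coefficients, in the manner of Meyers (1963). For a signed measure $\pi$ on $\mathcal V$, let $F'=G_0\pi$ solve
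\[
m\omega_iF'_i+\sum_la^0_{il}(F'_i-F'_l)=\pi_i .
\]
Let $\bar\pi(z)$ be the total of $\pi$ at $z$, and let $p_t$ be the kernel of $e^{-t(I-P)}$. Summing the equation within locations gives
\[
\bar F'=\int_0^\infty e^{-mt}\,p_t*\bar\pi\,dt,\qquad F_i'-\bar F'(z(i))=\frac{\pi_i/\omega_i-\bar\pi(z(i))}{1+m}.
\]
First differences of $p_t$ have $\ell^1$ norm at most $C(1+t)^{-1/2}$. Indeed, the number of jumps equal to a given unit vector is Poisson with mean at least $t/K^2$, independently of the other jumps. Since $p_t=p_{t/2}*p_{t/2}$, second differences have norm at most $C(1+t)^{-1}$.

Put $[F']=\sum_{i,l}a^0_{il}|F_i'-F_l'|+\sqrt m\sum_i\omega_i|F_i'|$, and let $\mathbf 1_i$ be the unit mass at $i$. For $i$ and $l$ located within distance six, these estimates yield
\[
[G_0\mathbf 1_i]\le Cm^{-1/2},\qquad[G_0(\mathbf 1_i-\mathbf 1_l)]\le C\log(e/m).
\]
The equation for $F$ can be rewritten as $F=G_0\pi$, with
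\[
\pi=\mu(\rho_j-\rho_k)+m(\omega-\mu)F+\frac12\sum_{i,l}(a^0_{il}-a_{il})(F_i-F_l)(\mathbf 1_i-\mathbf 1_l).
\]
The first term is an average of measures $\mathbf 1_i-\mathbf 1_l$ as above. By \eqref{e:reg}, $[F]\le C\log(e/m)(1+\delta[F])$. For $\delta_0$ small we get $[F]\le C\log(e/m)$, so $\|F\|_1\le C\Lambda(m)$. Now take $\ell=\Lambda(m)^{2/(D+2)}\in[1,R]$ in \eqref{e:nash}.
\end{proof}

Lemma~\ref{l:green} assumes that $B$ is small. A continuity argument shows that it is.

\begin{lemma}\label{l:conc}
Let $\eta$ be as in Lemma~\ref{l:law} and let $\delta\le\delta_0$. Suppose that either
\begin{enumerate}
\item[(a)] $\mathcal P$ consists of all pairs and $\lambda^2\ge C\,\Gamma(m)/n$; or
\item[(b)] $\mathcal P$ consists of close pairs, $\delta\log(e/m)\le\delta_0$ and $\lambda^2\ge C\Lambda(m)^{4/(D+2)}/n$.
\end{enumerate}
If $\delta^2\ge C\lambda^2\log V$, then $\Prob(B>\delta/2)\le e^{-\delta^2/(32\lambda^2)}$.
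\end{lemma}
\begin{proof}
For $\tau\in[0,1]$, evaluate everything at $\eta^\tau=1-\tau+\tau\eta$. Any function $\Psi$ of $\eta^\tau$ has Gaussian gradient satisfying
\begin{equation}\label{e:grad}
|\nabla\Psi|^2\le\sum_k\frac{2}{\eta^\tau_k}\Big(\frac{\partial\Psi}{\partial\log\eta_k^\tau}\Big)^2 .
\end{equation}
The terms $\sqrt{\bar\eta^\tau_z}$ and $\sqrt{\eta^\tau_j/n}$ thus have gradient at most $n^{-1/2}\le\lambda$. On $\{B\le\delta\}$ we have $\mu_k/\eta_k^\tau\le C/n$. There, by \eqref{e:deriv} and Lemma~\ref{l:green}, the remaining terms of $B$ also have gradient at most $\lambda$. So $\hat B=\min\{B,\delta\}$ is $\lambda$-Lipschitz. (The set where some $\gamma_j$ vanishes has codimension two and can be ignored.)

The mean $b(\tau)=\E\hat B$ is continuous in $\tau$. At $\tau=0$ we have $h^m=0$, so $b(0)=n^{-1/2}<\delta/4$.

Suppose that $b(\tau)=\delta/4$ for some $\tau$. By concentration, $\Prob(B>\delta/2)\le e^{-\delta^2/(32\lambda^2)}$. Let
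\[
\chi=\min\{1,\,2-2\hat B/\delta\},
\]
which equals one when $B\le\delta/2$ and zero when $B\ge\delta$. For $(j,k)\in\mathcal P$, the function $\chi\cdot(h^m_j-h^m_k)$ is $3\lambda$-Lipschitz. It has mean zero, because a reflection of the torus and a relabeling within locations exchange $j$ and $k$. The other terms of $B$ are $\lambda$-Lipschitz, with mean at most $n^{-1/2}\le\delta/16$. Concentration and a union bound give
\[
\Prob(B>\delta/8)\le CV^2e^{-c\delta^2/\lambda^2}<1/8 .
\]
Then $b(\tau)<\delta/4$, a contradiction. So $b(1)<\delta/4$, and concentration gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(ii) and (iii)}

Fix a small $\delta>0$, let $\mathcal P$ consist of all pairs, and take $R=\lceil m^{-4}\rceil$. Suppose that $m\le1/2$ satisfies
\begin{equation}\label{e:m}
\Gamma(m)\log(n/m)\le c\,\delta^2n
\end{equation}
with $c$ small enough. Lemma~\ref{l:conc}(a) gives $\Prob(B>\delta/2)\le m^2$. Chebyshev's inequality gives $\Prob(|\bar\eta-1|>m\delta)\le m^2$. Let $\mathcal G$ be the event that neither occurs.

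Summing \eqref{e:aux} gives
\begin{equation}\label{e:pin}
\sum_j\eta_je^{-mh^m_j}=V .
\end{equation}
So $m^{-1}\log\bar\eta$ lies between the smallest and the largest $h^m_j$. On $\mathcal G$ it follows that $|h_j^m|\le3\delta$ and $|\eta_j-\tilde X_j|\le m\eta_j$. Lemma~\ref{l:back} with $H=3\delta$ yields
\[
u\le Cm+(2+T)e^{-T},\qquad T=e^{-6\delta}\sqrt d .
\]
For large $n$, condition \eqref{e:m} allows
\[
m=\Big(\frac{(\log n)^2}{n}\Big)^{\frac2{4-D}}\ \ (D\le3),\qquad m=e^{-c\delta\sqrt n}\ \ (D=4),\qquad m=e^{-c\delta^2n}\ \ (D\ge5).
\]
Recall that $n=d/(Kp)\ge d/K$. For $D=4$ and arbitrary $p$, keep $\delta$ fixed to get $\log(1/u)\ge c\sqrt d$. In the other cases, let $d\to\infty$ and then $\delta\to0$. This proves the stated lower bounds on $\log(1/u)$. The matching upper bounds are Corollary~\ref{c:bench} and the lower bound on $u$ in part (i). \qed

\subsection{The upper bound in Theorem~\ref{t:main}(i)}

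To get the right power of $\log d$, we must let the cutoffs use their whole range. We take a function $\beta$ that is nearly flat at zero and steepens toward the ends of the range.

Let $D\le3$, let $n$ be large, and set
\[
H_0=\tfrac1{24}\log d,\qquad R=n^{20},\qquad\delta=(\log n)^{-2},\qquad m_i=4^{-i},\qquad\sigma_i^2=\frac{\Gamma(m_i)}n=\frac{2^{i(4-D)}}{n}.
\]
Let $N$ be the largest index with $\sigma_N\le H_0$. Then $2^N\asymp(nH_0^2)^{1/(4-D)}$, so $m_N\ge n^{-4}$, and
\begin{equation}\label{e:target}
m_NH_0\asymp n^{-2/(4-D)}(\log d)^{-D/(4-D)} .
\end{equation}

\underline{Step 1}: \emph{Moments at each scale.} For $0\le i\le N$, let $B_i$ and $\chi_i$ be $B$ and $\chi$ for $m=m_i$ and close pairs. Since $4/((D+2)(4-D))\le4/5$, Lemma~\ref{l:conc}(b) applies with $\lambda=n^{-1/11}$. So the event $\mathcal G=\{B_i\le\delta/2\text{ for all }i\le N\}$ has $\Prob(\mathcal G^c)\le\exp(-n^{1/6})$.

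Fix $i$ and write $h=h^{m_i}$. For any $j$ and $k$, the function $\chi_i\cdot(h_j-h_k)$ has mean zero by symmetry. By \eqref{e:deriv}, \eqref{e:reg}, \eqref{e:grad} and Lemma~\ref{l:green}(a), its gradient is almost everywhere at most $C\sigma_i+Cm_i^{-1}\mathbf 1_{\mathcal G^c}$. Poincar\'e's inequality gives $\|(h_j-h_k)\mathbf 1_{\mathcal G}\|_{32}\le C\sigma_i$, where norms now refer to the law of $\eta$.

On $\mathcal G$, \eqref{e:reg} lets us write $1-e^{-m_ih_k}=r_km_ih_k$ with $r_k\in[1/2,2]$. Then \eqref{e:pin} reads $\sum_k\eta_kr_kh_k=V(\bar\eta-1)/m_i$. Since $\bar\eta\ge1/2$ on $\mathcal G$,
\[
|h_j|\le\frac8V\sum_k\eta_k|h_j-h_k|+\frac{4|\bar\eta-1|}{m_i}.
\]
We have $\|\bar\eta-1\|_{16}\le CV^{-1/2}\le Cn^{-10}$. By H\"older's inequality,
\begin{equation}\label{e:moment}
\|h_j^{m_i}\mathbf 1_{\mathcal G}\|_{16}\le C\sigma_i .
\end{equation}

\underline{Step 2}: \emph{Combining the scales.} Let $\Delta_i=\frac18H_02^{-(N-i)/4}$. Put $t_N=0$ and $t_{i-1}=t_i+\Delta_i$, so that $t_0\le H_0$. Define
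\[
\beta_N(t)=m_Nt,\qquad\beta_{i-1}(t)=\beta_i(t)+3m_i\operatorname{sgn}(t)\,(|t|-t_{i-1})^+ .
\]
Each $\beta_i$ is odd. Its slope lies in $(0,m_i]$ everywhere, and equals $m_i$ for $|t|>t_i$. Hence $m_i(t-t_i)\le\beta_i(t)\le m_i(t+t_i)$. By homogeneity, the solutions of \eqref{e:aux} for these two bounds are $h^{m_i}+t_i$ and $h^{m_i}-t_i$. Lemma~\ref{l:compare} gives
\begin{equation}\label{e:sandwich}
|h_j^{\beta_i}|\le t_i+|h_j^{m_i}| .
\end{equation}
Since $m_0=1$, \eqref{e:reg} shows that $|h_j^{\beta_0}|\le H_0+1$ on $\mathcal G$.

\underline{Step 3}: \emph{The cost of steepening.} On $\mathcal G$, at $t=h_j^{\beta_i}$, \eqref{e:sandwich} and \eqref{e:reg} give
\begin{align*}
|\beta_i(t)|&\le\sum_{l>i}m_l\Delta_l+m_i|h_j^{m_i}|\le CH_02^{-N/4}+C\delta\le1,\\
|\beta_{i-1}(t)-\beta_i(t)|&\le3m_i\big(|h_j^{m_i}|-\Delta_i\big)^+\le1 .
\end{align*}
Apply the second part of Lemma~\ref{l:compare} with $(\beta,\beta')=(\beta_{i-1},\beta_i)$, for $i=1,\dots,N$. Using $(|h|-\Delta)^+\le|h|^8/\Delta^7$ and \eqref{e:moment},
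\[
\frac1V\E\Big[\mathbf 1_{\mathcal G}\sum_j|\eta_j-\tilde X^{\beta_0}_j|\Big]\le Cm_N\sigma_N+C\sum_{i=1}^N\frac{m_i\sigma_i^8}{\Delta_i^7}.
\]
With $l=N-i$ we have $m_i=4^lm_N$ and $\sigma_i\le H_02^{-l/2}$. So the $i$th term is at most $Cm_NH_02^{-l/4}$, and the right side is at most $Cm_NH_0$.

Finally, apply Lemma~\ref{l:back} with $\beta=\beta_0$ and $H=H_0+1$. Here $T=e^{-2}d^{5/12}\ge e^{-2}(\log n)^{5/4}$, so the other three terms in that lemma are $o(n^{-3})$. By \eqref{e:target}, the proof of Theorem~\ref{t:main} is complete. \qed

\section{Matching with a planner}\label{a:planner}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:planner}}]
The limit $u^*$ exists by the cutting argument of Lemma~\ref{l:limit}. We route applicants along the gradient of a solution to Poisson's equation, an idea of Caracciolo et al.\ (2014).

Let $U_x$ be the number of applicants at $x$. With sums over the neighbors $z$ of $x$, let $w$ solve
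\[
mw_x+\sum_z(w_x-w_z)=U_x/n-1,
\]
and put $e_x=(\sum_z|w_x-w_z|-1)^+$. Send $n(w_x-w_z)^+$ applicants from $x$ to each neighbor $z$, and keep $n(1-\sum_z(w_z-w_x)^+)^+$ at $x$.

Location $x$ is then assigned between $n$ and $n(1+e_x)$ applicants, and supplies at most $U_x+n(m|w_x|+e_x)$. Trimming the excesses leaves a feasible flow of value at least $V-n\sum_x(m|w_x|+2e_x)$. By the integrality of maximum flows, we can assign at least that many applicants, at most $n$ to each location, without looking at their links.

Consider an $n\times n$ bipartite graph with no perfect matching. By Hall's theorem, for some $a\le(n+1)/2$, there are $a$ nodes on one side with no link to $n-a+1$ nodes on the other. So the applicants assigned to a location can all be hired there, except with probability at most $2\sum_{a\ge1}(n^2e^{-np/2})^a$. This is below every power of $1/n$, since $np\ge(\log n)^3/K$.

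Let $G_m$ be the Green function of the equation for $w$. For large $R$, its Fourier series gives $\sum_xG_m(x)^2\le C\,\Gamma(m)$. It also shows that the squared differences of $G_m$ in any coordinate direction sum to at most $G_m(0)$. This is at most $Cm^{-1/2}$ if $D=1$, and at most $C\log(e/m)$ if $D\ge2$.

Take $m=(\log n)^4/n^2$ if $D=1$, and $m=n^{-2b}$ if $D\ge2$. Then $m\,\E|w_x|\le Cm\sqrt{\Gamma(m)/n}$ is $O((\log n)/n)$ and $O(n^{-b})$, respectively. In both cases $w_x-w_z$ is a combination of independent centered Poisson variables, with variance $O((\log n)^{-2})$ and coefficients $O(n^{-1/2})$. By Bernstein's inequality, $\E e_x$ is below every power of $1/n$. This proves the bounds on $u^*$. The last claim follows from Theorem~\ref{t:main}(i).
\end{proof}

\section*{References}
\small

Aguiar, V.~H., and D.~Hong (2026). ``The Attention Cost of Stable Matching.'' arXiv:2609.09693.

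Aizenman, M., and J.~Wehr (1990). ``Rounding Effects of Quenched Randomness on First-Order Phase Transitions.'' \emph{Communications in Mathematical Physics} 130.

Ajtai, M., J.~Koml\'os, and G.~Tusn\'ady (1984). ``On Optimal Matchings.'' \emph{Combinatorica} 4.

Ameen, T., F.~Sentenac, and S.~H. Yu (2026). ``A Uniformity Principle for Spatial Matching.'' arXiv:2601.13426.

Angelis, G., and Y.~Bramoull\'e (2026). ``The Matching Function: A Unified Look into the Black Box.'' arXiv:2605.09747.

Arnosti, N. (2015). ``Short Lists in Centralized Clearinghouses.'' \emph{ACM Conference on Economics and Computation}.

Arnosti, N. (2022). ``A Continuum Model of Stable Matching with Finite Capacities.'' arXiv:2205.12881.

Azevedo, E.~M., and J.~D. Leshno (2016). ``A Supply and Demand Framework for Two-Sided Matching Markets.'' \emph{Journal of Political Economy} 124.

Bramson, M., and J.~L. Lebowitz (1991). ``Asymptotic Behavior of Densities for Two-Particle Annihilating Random Walks.'' \emph{Journal of Statistical Physics} 62.

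Caracciolo, S., C.~Lucibello, G.~Parisi, and G.~Sicuro (2014). ``Scaling Hypothesis for the Euclidean Bipartite Matching Problem.'' \emph{Physical Review E} 90.

Dario, P., M.~Harel, and R.~Peled (2023). ``Random-Field Random Surfaces.'' \emph{Probability Theory and Related Fields} 186.

Gloria, A., and F.~Otto (2011). ``An Optimal Variance Estimate in Stochastic Homogenization of Discrete Elliptic Equations.'' \emph{Annals of Probability} 39.

Gusfield, D., and R.~W. Irving (1989). \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press.

Harris, T.~E. (1960). ``A Lower Bound for the Critical Probability in a Certain Percolation Process.'' \emph{Proceedings of the Cambridge Philosophical Society} 56.

Holroyd, A.~E., R.~Pemantle, Y.~Peres, and O.~Schramm (2009). ``Poisson Matching.'' \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 45.

Imry, Y., and S.-k. Ma (1975). ``Random-Field Instability of the Ordered State of Continuous Symmetry.'' \emph{Physical Review Letters} 35.

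Kanoria, Y., S.~Min, and P.~Qian (2020). ``The Competition for Partners in Matching Markets.'' arXiv:2006.14653.

Kircher, P. (2009). ``Efficiency of Simultaneous Search.'' \emph{Journal of Political Economy} 117.

Knuth, D.~E. (1976). \emph{Mariages stables}. Presses de l'Universit\'e de Montr\'eal.

Last, G., and M.~Penrose (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. American Mathematical Society.

Leighton, T., and P.~Shor (1989). ``Tight Bounds for Minimax Grid Matching with Applications to the Average Case Analysis of Algorithms.'' \emph{Combinatorica} 9.

Manning, A., and B.~Petrongolo (2017). ``How Local Are Labor Markets? Evidence from a Spatial Job Search Model.'' \emph{American Economic Review} 107.

Marinescu, I., and R.~Rathelot (2018). ``Mismatch Unemployment and the Geography of Job Search.'' \emph{American Economic Journal: Macroeconomics} 10.

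Meyers, N.~G. (1963). ``An $L^p$-Estimate for the Gradient of Solutions of Second Order Elliptic Divergence Equations.'' \emph{Annali della Scuola Normale Superiore di Pisa} 17.

Nash, J. (1958). ``Continuity of Solutions of Parabolic and Elliptic Equations.'' \emph{American Journal of Mathematics} 80.

Petrongolo, B., and C.~A. Pissarides (2001). ``Looking into the Black Box: A Survey of the Matching Function.'' \emph{Journal of Economic Literature} 39.

Pisier, G. (1986). ``Probabilistic Methods in the Geometry of Banach Spaces.'' \emph{Lecture Notes in Mathematics} 1206.

Roth, A.~E., and M.~Sotomayor (1990). \emph{Two-Sided Matching}. Cambridge University Press.

Shimer, R. (2007). ``Mismatch.'' \emph{American Economic Review} 97.

\end{document}
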